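\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title{Ramification breaks and the local Leopoldt problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

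\begin{abstract}
Consider a totally ramified Galois extension $L/K$ of degree $p^n$, where
$K$ is a local field of characteristic $p\ge5$. We prove that if $\OO_L$ is
free over its associated order then the lower ramification breaks of $L/K$
are all congruent modulo $p^n$, and their common residue lies in the set
$S(p^n)$ of Miyata and Byott. Every such sequence of breaks occurs when the
residue field is large enough, so this determines the ramification of the
extensions with a free ring of integers. We make no assumption on the Galois
group, and we do not assume that $L/K$ has a Galois scaffold. For abelian
extensions the result holds for all odd $p$, and also in characteristic 0 if
$\OO_L$ is indecomposable and $K$ contains the $p$th roots of unity. We also
show that the numerical freeness criterion of Byott, Childs, and Elder
remains necessary, for every ideal, in the absence of a scaffold.
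\end{abstract}

\section{Introduction}

Fix a complete discretely valued field $K$ with perfect residue field of
characteristic $p$, and a totally ramified Galois extension $L/K$ of degree
$q=p^n>1$ with group $G$. Write $\OO_L$ for the ring of integers of $L$ and
$\M_L$ for its maximal ideal. Let $b_1\le\cdots\le b_n$ be the lower
ramification breaks, listed with multiplicity. The only order in $K[G]$ over
which $\M_L^h$ can be free is its associated order
\[\A_h=\{\xi\in K[G]:\xi\M_L^h\subset\M_L^h\}.\]
We call $\M_L^h$ \emph{free} if it is free over $\A_h$. The local Leopoldt
problem asks when this happens, above all for $h=0$.

For $n=1$ the answer is known \cite{bf,bbf,aiba,dst}. For larger $n$ there
are criteria for special families: certain cyclic Kummer extensions
\cite{miy,by2}, certain elementary abelian extensions in characteristic $p$
\cite{be}, semistable extensions \cite{bon2}, and extensions with a Galois
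scaffold \cite{bce}. Keating \cite{kea} proved that the last two classes
coincide. In all these families the $b_k$ are congruent modulo $q$. In the
first two, $\OO_L$ is free exactly when their common residue lies in a
certain set $S(q)$.

Much less is known about extensions which are not given in advance as members
of such a family. Byott \cite{by1} found an obstruction to freeness in
abelian extensions of $p$-adic fields. It shows that, unless the ramification
is almost maximal, the inverse different is free only if
$b_k\equiv-1\pmod q$ for all $k$. Bondarko treated rings of integers in
abelian extensions whose different is generated by an element of $K$
\cite{bon1}. He also showed that an abelian extension with a free ideal is
semistable under additional hypotheses, but not in general \cite{bon3}.

In this paper we find which breaks are compatible with the freeness of
$\OO_L$. Our main result, Theorem~\ref{main}, says that if $\ch(K)=p\ge5$ and
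$\OO_L$ is free then
\[b_1\equiv b_2\equiv\cdots\equiv b_n\equiv s\pmod q
\quad\text{for some }s\in S(q).\]
The group $G$ is arbitrary, so freeness implies the conclusion of the
Hasse--Arf theorem. No stronger condition on the breaks is possible
(Corollary~\ref{exact}). For abelian $G$ we get the same congruences for all
odd $p$. We also get them in characteristic 0, provided that $\OO_L$ is
indecomposable and the breaks obey a bound which is automatic when $K$
contains the $p$th roots of unity. Along the way we show that the numerical
criterion of \cite{bce} is necessary for the freeness of any ideal, whether
or not there is a scaffold (Theorem~\ref{num}). These results cannot be
reduced to the known criteria, since an extension with a free ring of
integers need not have a Galois scaffold (Proposition~\ref{noscaf}).

\section{Free ideals}

In this section we fix notation and prove a numerical condition satisfied by
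free ideals. We then recall a family of extensions for which this condition
is sufficient. The facts from ramification theory that we use can be found in
Chapters III--V of \cite{cl}.

Let $t$ be a uniformizer of $K$ and put $e=v_K(p)$, so that $e=\infty$ in
characteristic $p$. Write $v=v_L$ for the normalized valuation of $L$, put
$P=q/p$, and let $r_m(x)$ be the least nonnegative residue of $x$ modulo $m$.
For $K\subset F\subset E\subset L$ put $i_0(E/F)=d_{E/F}-[E:F]+1$, where
$d_{E/F}$ is the exponent of the different, and abbreviate $i_0=i_0(L/K)$.
Then
\begin{align}
i_0(E/K)&=i_0(E/F)+[E:F]\,i_0(F/K), \label{trans}\\
\Tr_{E/F}(\M_E^h)&=F\cap\M_E^{h+i_0(E/F)}. \label{trace}
\end{align}
In particular, $v_E(\Tr_{E/F}y)=v_E(y)+i_0(E/F)$ whenever the right side is
divisible by $[E:F]$. If $\sigma\in G\smallsetminus\{1\}$ has lower break
$b(\sigma)$ then for $y\in L^\times$ we have
\begin{equation}\label{shift}
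v((\sigma-1)y)\ge v(y)+b(\sigma),\quad\text{with equality if }p\nmid v(y).
\end{equation}

Refine the ramification filtration of $G$ to a chief series. This gives
Galois extensions $K=L_0\subset L_1\subset\cdots\subset L_n=L$ of $K$ such
that $L_k/K$ has lower breaks $b_1,\ldots,b_k$, and $L_k/L_{k-1}$ has degree
$p$ and break $b_k$. We have $i_0(L_k/L_{k-1})=(p-1)b_k$, and the upper
breaks of $L/K$ are
\begin{equation}\label{upper}
u_k=p^{-k}(b_k+i_0(L_k/K)).
\end{equation}
All the $b_k$ are congruent to $-i_0$ modulo $p$. Moreover
$b_k\le p^ke/(p-1)$, and $p\nmid b_k$ unless equality holds.

Put $M=L_{n-1}$ and $T=\Tr_{L/M}$, and let $\tau$ generate the central
subgroup $\Gal(L/M)$ of $G$. The kernel of $T$ is $(\tau-1)L$. Suppose that
$p\nmid b_n$. Every element of $L\smallsetminus M$ is congruent modulo $M$ to
an element whose valuation is prime to $p$. Hence
\begin{equation}\label{divide}
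(\tau-1)y\in\M_L^h\quad\Longrightarrow\quad y\in M+\M_L^{h-b_n}.
\end{equation}
Choose $X_{p-1}\in L$ with $v(X_{p-1})=-(p-1)b_n$ and $TX_{p-1}=1$, and put
$X_l=(\tau-1)^{p-1-l}X_{p-1}$ for $0\le l\le p-1$. Since
$(\tau-1)^{p-1}\equiv T\pmod{p\Z[\tau]}$, we have
\begin{equation}\label{X}
v(X_l)=-lb_n,\qquad X_0=1+\eps,\qquad v(\eps)\ge qe-(p-1)b_n.
\end{equation}
In characteristic $p$ this means that $X_0=1$.

A normal basis generator $\rho$ of $L/K$ transports the multiplication of
$K[G]$ to a $K$-bilinear product on $L$, given by
\[(\xi\rho)*y=\xi y\qquad(\xi\in K[G],\ y\in L).\]
If $\xi$ is central in $K[G]$ then $\xi(y*z)=(\xi y)*z=y*(\xi z)$. If
$\M_L^h=\A_h\rho$ then $\M_L^h*\M_L^h\subset\M_L^h$.

Call an ideal \emph{indecomposable} if it is so as an $\OO_K[G]$-module. In
characteristic $p$ every ideal is indecomposable, since $K[G]$ is local. If
$\OO_L$ is indecomposable then $p\nmid b_n$, for otherwise the idempotent
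$T/p$ would preserve $\OO_L$ by (\ref{trace}). The next lemma is standard;
compare \cite{by1,bon1}.

\begin{lemma}\label{gen}
Suppose that $\M_L^h$ is free. Then the trace to $K$ of any generator
generates $\Tr_{L/K}(\M_L^h)$. If $\M_L^h$ is also indecomposable then every
$\rho$ with $v(\rho)=h+r_q(-i_0-h)$ is a generator.
\end{lemma}

\begin{proof}
Let $\rho_0$ be a generator and let $\alpha:K[G]\to K$ be the augmentation.
Then $\alpha(\A_h)=\OO_K$ and
$\Tr_{L/K}(\xi\rho_0)=\alpha(\xi)\Tr_{L/K}(\rho_0)$, which gives the first
claim. Write $\rho=\xi\rho_0$ with $\xi\in\A_h$. By (\ref{trace}) the trace
of $\rho$ generates $\Tr_{L/K}(\M_L^h)$, so $\alpha(\xi)$ is a unit. If
$\M_L^h$ is indecomposable then $\A_h$ has no nontrivial idempotents. Since
$\OO_K$ is complete, $\A_h$ is then local, so $\xi$ is a unit of $\A_h$.
\end{proof}

For $0\le i<q$ let $i_{(0)},\ldots,i_{(n-1)}$ be the base-$p$ digits of $i$,
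and put $\bb(i)=\sum_{k=1}^ni_{(n-k)}p^{n-k}b_k$. Then $\bb(q-1)=i_0$. Say
that $i$ and $j$ \emph{add without carries} if $i_{(l)}+j_{(l)}<p$ for all
$l$.

\begin{definition}
Let $h\in\Z$ and put $d(i)=\lfloor(\bb(i)+r_q(-i_0-h))/q\rfloor$. We call $h$
\emph{admissible} for $(b_1,\ldots,b_n)$ if
\[d(i)+d(j)\le d(i+j)\]
whenever $0\le i,j<q$ add without carries. Let $S(q)$ be the set of integers
$s$ prime to $p$, with $0<s<q$, such that $0$ is admissible for
$(s,\ldots,s)$.
\end{definition}

Admissibility depends only on the residues of the $b_k$ modulo $p^k$. It is
the condition ``$w(s)=d(s)$ for all $s$'' of \cite[Th.\,3.1]{bce}, which is
shown there to be equivalent to freeness when $L/K$ has a scaffold of high
enough precision. By \cite{be} our $S(q)$ is the set introduced in \cite{by2}
to restate the criterion of \cite{miy}. It contains every divisor of $p^m-1$
for $1\le m\le n$, and for $n\le2$ it consists of the divisors of $q-1$.

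We will use the hypothesis
\begin{equation}\label{H}
b_k\le p^k\left\lfloor\frac{e}{p-1}\right\rfloor\quad\text{for }1\le k\le n.
\end{equation}
It holds automatically if $\ch(K)=p$ or $(p-1)\mid e$, and so whenever $K$
contains a primitive $p$th root of unity.

\begin{theorem}\label{num}
Assume (\ref{H}). If $\M_L^h$ is free then $h$ is admissible for
$(b_1,\ldots,b_n)$.
\end{theorem}

\begin{proof}
Let $\rho$ be a normal basis generator of $L/K$. Then $T\rho$ is a normal
basis generator of $M/K$. We use it to define $*$ on $M$, so that
$T(y*z)=Ty*Tz$. Let $a,a'\ge0$ with $a+a'\le p-1$. We claim that if
$\M_L^{h_1}*\M_L^{h_2}\subset\M_L^{h_3}$ then
\begin{equation}\label{descent}
T(\M_L^{h_1-ab_n})*T(\M_L^{h_2-a'b_n})\subset T(\M_L^{h_3-(a+a')b_n}).
\end{equation}

Let $\zeta$ be a root of $1+x+\cdots+x^{p-1}$, so that $\zeta=1$ in
characteristic $p$. Extend scalars to $K'=K(\zeta)$ and put
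$I_x=\OO_{K'}\otimes_{\OO_K}\M_L^x$. Then $I_x\cap L=\M_L^x$ and
$I_{h_1}*I_{h_2}\subset I_{h_3}$. Since $v_K(\zeta^l-1)\ge e/(p-1)$, it
follows from (\ref{shift}) and (\ref{H}) that
$(\tau-\zeta^l)I_x\subset I_{x+b_n}$. Write
\[T=\prod_{l=1}^{p-1}(\tau-\zeta^l)=T_1T_2T_3,\]
where $T_1$, $T_2$, $T_3$ contain $a$, $a'$, and $p-1-a-a'$ of the factors.
For $y\in\M_L^{h_1-ab_n}$ and $z\in\M_L^{h_2-a'b_n}$ we get
\[Ty*Tz=T_3(T_1y*T_2z)\in I_{h_3+(p-1-a-a')b_n}.\]
The left side lies in $M$, so (\ref{descent}) follows from (\ref{trace}).

Now let $\rho$ generate $\M_L^h$ over $\A_h$, and let $i,j$ add without
carries. Start from $h_1=h_2=h_3=h$ and apply the claim to $L_k/K$ for
$k=n,n-1,\ldots,1$, with $a=i_{(n-k)}$ and $a'=j_{(n-k)}$. The product on $K$
is $y*z=yz/\Tr_{L/K}(\rho)$, so we obtain
\[\Tr_{L/K}(\M_L^{h-\bb(i)})\Tr_{L/K}(\M_L^{h-\bb(j)})\subset
\Tr_{L/K}(\rho)\Tr_{L/K}(\M_L^{h-\bb(i+j)}).\]
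Put $m=\lceil(h+i_0)/q\rceil$. Then
$\Tr_{L/K}(\M_L^{h-\bb(i)})=t^{m-d(i)}\OO_K$ by (\ref{trace}), and
$v_K(\Tr_{L/K}\rho)=m$ by Lemma~\ref{gen}. Hence $d(i)+d(j)\le d(i+j)$.
\end{proof}

In characteristic 0 some bound such as (\ref{H}) is needed, even for $n=1$
\cite{bbf}. The following partial converse is essentially contained in
\cite{elder,be,bce}. We include a proof because we will use the construction
again.

\begin{prop}\label{model}
Suppose that $\ch(K)=p$ and that the residue field of $K$ has at least $q$
elements. Let $b_1\le\cdots\le b_n$ be positive integers which are prime to
$p$ and congruent modulo $q$. Then there is a totally ramified elementary
abelian extension $L/K$ with these lower breaks in which $\M_L^h$ is free for
every admissible $h$.
\end{prop}

\begin{proof}
Choose $\alpha_k\in K$ with $v_K(\alpha_k)=(b_k-b_n)/q$, so that those with
equal valuations have leading coefficients linearly independent over $\FF_p$.
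Let $V$ be their $\FF_p$-span, and let $L=K(x)$ with
$\prod_{\alpha\in V}(x-\alpha)=t^{-b_n}$. Since $v_K(\alpha)>-b_n/q$ for
$\alpha\in V$, we have $v_K(x)=-b_n/q$. So $L/K$ is totally ramified of
degree $q$, with automorphisms $\sigma_\alpha(x)=x+\alpha$. By (\ref{shift})
we have $b(\sigma_\alpha)=v(\alpha)+b_n$, so the breaks are as required.

Define $K$-linear maps $D_i$ on $L$ by $D_i(x^j)=\binom jix^{j-i}$ for
$0\le i,j<q$. Then $\sigma_\alpha=\sum_i\alpha^iD_i$, so $D_i\in K[G]$ by
Vandermonde's determinant. The product $D_iD_j$ is a unit multiple of
$D_{i+j}$ if $i,j$ add without carries, and is 0 otherwise. Put
$s=r_q(-i_0-h)$ and choose $\rho\in Kx^{q-1}$ with $v(\rho)=h+s$. Then
$v(D_i\rho)=h+s+ib_n$. Therefore $\M_L^h=\B\rho$, where $\B$ is the
$\OO_K$-span of the elements $t^{-\lfloor(ib_n+s)/q\rfloor}D_i$. If $h$ is
admissible then $\B$ is a ring.
\end{proof}

\section{Balanced extensions}

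In this section we introduce a consequence of the freeness of $\OO_L$ which
is inherited by Galois subextensions. We use it to bound the residue of the
largest break in characteristic $p$. This bound will replace the Hasse--Arf
theorem when $G$ is not abelian. From now on we put
\[s=s(L)=r_q(-i_0).\]

\begin{definition}
We call $L/K$ \emph{balanced} if it has a normal basis generator $\rho$ with
$v(\rho)=s$ such that
\[\M_L^s*\OO_L\subset\OO_L\qquad\text{and}\qquad\OO_L*\M_L^s\subset\OO_L.\]
\end{definition}

By Lemma~\ref{gen}, if $\OO_L$ is free and indecomposable then $L/K$ is
balanced. Whenever $L/K$ is balanced, $\rho$ will denote an element as in the
definition.

\begin{lemma}\label{sub}
If $L/K$ is balanced then so is every nontrivial Galois subextension $F/K$.
\end{lemma}

\begin{proof}
By (\ref{trans}) and (\ref{trace}) there is $a\in\Z$ such that the normal
basis generator $\rho_F=t^{-a}\Tr_{L/F}(\rho)$ has valuation $s(F)$ in $F$,
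and $t^{-a}\Tr_{L/F}(\M_L^s)=\M_F^{s(F)}$. Let $\xi\in K[\Gal(F/K)]$.

Suppose $\xi\rho_F\in\M_F^{s(F)}$. Then
$\xi\rho_F=t^{-a}\Tr_{L/F}(\xi'\rho)$ for some $\xi'\in K[G]$ with
$\xi'\rho\in\M_L^s$. The element $\xi'$ lifts $\xi$ and preserves $\OO_L$, so
$\xi$ preserves $\OO_F$.

Suppose $\xi\rho_F\in\OO_F$. Then the element $t^{-a}\xi\circ\Tr_{L/F}$ of
$K[G]$ maps $\rho$ into $\OO_L$, and so maps $\M_L^s$ into $\OO_L$. This says
that $\xi\M_F^{s(F)}\subset\OO_F$.
\end{proof}

\begin{lemma}\label{deriv}
Let $\ch(K)=p\ge3$ and let $L/K$ be balanced. If $r_q(b_n)>s$ then
$s+(2p-3)b_n<q$.
\end{lemma}

\begin{proof}
Write $b=b_n$, $\theta=\tau-1$, and $i_0+s=mq$. The derivation $d/dt$ of $K$
extends uniquely to a derivation $y\mapsto y'$ of $L$, which commutes with
$G$. For a uniformizer $\pi$ of $L$ the different is generated by $dt/d\pi$.
So $v(y')\ge v(y)-i_0-q$, with equality if $p\nmid v(y)$. Put
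\[\Delta y=t(t^my)',\qquad\omega=t^{m+1}\rho'.\]
Then $\Delta$ is additive and commutes with $G$, and $v(\Delta y)=v(y)+s$ if
$p\nmid v(y)$.

Let $y=\xi\rho\in\OO_L$. Since $\xi$ maps $\M_L^s$ into $\OO_L$, it has the
form $z\mapsto\sum_ix_i\Tr_{L/K}(w_iz)$ with $x_i\in\OO_L$ and
$v(w_i)\ge-s-i_0-q+1$. Hence the coefficients $\sum_ix_ig(w_i)$ of $\xi$ have
valuation greater than $-(m+1)q$. They lie in $K$, so
$\xi=t^{-m}\sum_ga_gg$ with $a_g\in\OO_K$. It follows that
\begin{equation}\label{Delta}
\Delta y=\xi\omega+t\sum_ga_g'\,g(\rho)\equiv y*\omega\pmod{t\OO_L}.
\end{equation}
Applying the estimate for derivatives in the field $M$, we get
\[v(T\omega)\ge(m+1)q+v(T\rho)-p\,i_0(M/K)-q=2s+2(p-1)b.\]
By (\ref{trace}) there is $y_2\in L$ with $Ty_2=T\omega$ and
$v(y_2)\ge2s+(p-1)b$. Then $\omega=\theta y_1+y_2$ for some $y_1\in L$.

Suppose that $s+(2p-3)b\ge q$, and let $l\ge1$ be minimal with
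$s+(p-2+l)b\ge q$. Then $l\le p-1$ and $\theta^{l-1}y_2\in t\M_L^s$. Put
$a=\lceil lb/q\rceil$ and $y=t^aX_l\in\OO_L$. Applying $\theta^{l-1}$ to
(\ref{Delta}) gives
\[\Delta(t^aX_1)\equiv(\theta^ly)*y_1+y*\theta^{l-1}y_2
\equiv t^a*y_1\pmod{t\OO_L}.\]
Here $t^a*y_1=t^a\Tr_{L/K}(y_1)/\Tr_{L/K}(\rho)$ lies in $K$. If $l>1$ then
$lb\le(p-3+l)b<q$, so in all cases $a=\lceil b/q\rceil$. Therefore
$\Delta(t^aX_1)$ has valuation $q-r_q(b)+s$, which lies strictly between $0$
and $q$. No element of $K+t\OO_L$ has such a valuation.
\end{proof}

\begin{prop}\label{top}
Let $\ch(K)=p\ge5$ and let $L/K$ be balanced. Then $r_q(b_n)\le s$.
\end{prop}

\begin{proof}
Take a counterexample of least degree, and write $b=b_n$ and $\theta=\tau-1$.
Since $p/(2p-3)<3/4$, Lemma~\ref{deriv} gives
\begin{equation}\label{small}
s<b<3P/4.
\end{equation}
Thus $u_n=(b+i_0)/q$ is not an integer, so $G$ is nonabelian by the
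Hasse--Arf theorem.

We first show that $\langle\tau\rangle$ is the only central subgroup of order
$p$. Suppose there is another, with break $b'\le b$ and fixed field $E$. The
largest upper break of $E/K$ is still $u_n$. By (\ref{trans}) and
(\ref{upper}) its largest lower break is $(b+(p-1)b')/p$, which is less than
$P=[E:K]$, while $s(E)=(s+(p-1)b')/p$. By Lemma~\ref{sub}, $E/K$ is then a
smaller counterexample, which is impossible.

Choose $\sigma\in G$ whose image in $G/Z(G)$ is central of order $p$. Then
$g\mapsto\sigma g\sigma^{-1}g^{-1}$ is a nontrivial homomorphism $G\to Z(G)$
whose image is killed by $p$. Hence $\sigma g\sigma^{-1}=\tau^{\chi(g)}g$ for
a surjective homomorphism $\chi:G\to\FF_p$. Let $H=\ker\chi$, and let
$F\subset M$ be the fixed field of $H$. Define $K$-linear maps $C$ and
$\partial$ on $L$ by
\[C(g\rho)=\tau^{\chi(g)}g\rho,\qquad\partial(g\rho)=\chi(g)\,g\rho
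\qquad(g\in G).\]
Both maps commute with $H$, and $\theta^{p-2}(C-1)=T\partial$. Since
$Cy=\sigma(y*\sigma^{-1}\rho)$ and $L/K$ is balanced, $C$ preserves $\OO_L$.
Thus for $0\le l\le p-2$ and $z\in M\cap\M_L^{(l+1)b}$ we have
\begin{equation}\label{start}
\partial z=T\partial(zX_{p-1})=\theta^l(C-1)(zX_{l+1})\in\M_L^{lb}.
\end{equation}

Choose a tower $M=M_1\supset M_2\supset\cdots\supset M_{n-1}=F$ of cyclic
extensions of degree $p$. Let $c_i$ be the break of $M_i/M_{i+1}$, and put
\[B=\Bigl\{lb+\sum_{i=1}^{n-2}j_ip^ic_i:0\le l,j_i\le p-1\Bigr\}.\]
This is a complete set of residues modulo $P$, and it is stable under
$x\mapsto i_0(L/F)-x$. We claim that
\begin{equation}\label{down}
\partial(F\cap\M_L^{x+b})\subset\M_L^x
\quad\text{for all $x\in B$ with }l\le p-2.
\end{equation}
Indeed, suppose that $\partial(M_i\cap\M_L^{x+b})\subset\M_L^x$. Let $\tau_i$
generate $\Gal(M_i/M_{i+1})$, and let $0\le j\le p-1$. By (\ref{X}) for the
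extension $M_i/M_{i+1}$, every $z\in M_{i+1}$ with $v(z)\ge x+b+jp^ic_i$ has
the form $(\tau_i-1)^jy$ with $y\in M_i\cap\M_L^{x+b}$. Since $\partial$
commutes with $H$, we have $\partial y\in M_i$, and
$\partial z=(\tau_i-1)^j\partial y$ has valuation at least $x+jp^ic_i$. So
(\ref{down}) follows from (\ref{start}) by induction.

Next we compute $\partial$ on $F$. Let $c$ be the break of $F/K$ and choose
$g\in G$ with $\chi(g)=1$. The element $\rho_F=\Tr_{L/F}(\rho)$ satisfies
$v_F(\rho_F)\equiv c\pmod p$, and
\[\partial((g-1)^j\rho_F)=j\,g(g-1)^{j-1}\rho_F\qquad(1\le j\le p-1).\]
Hence for every $h\not\equiv c\pmod p$ there is $z\in F$ with
\begin{equation}\label{onF}
v_F(z)=h,\qquad v_F(\partial z)=h-c.
\end{equation}
By (\ref{down}) with $x=0$ we have $\partial\M_F\subset\OO_F$. Applying
(\ref{onF}) with $h=1$ shows that $c\equiv1\pmod p$, and then $h=2$ shows
that $c=1$. So $b_1=1$ and $b\equiv s\equiv1\pmod p$. Also
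$i_0(L/F)=i_0-(p-1)P\equiv P-s\pmod q$, and each $x\in B$ is congruent modulo
$p$ to its coefficient $l$.

If $0<r_P(x)\le P-b$ then $F\cap\M_L^{x+b}$ and $F\cap\M_L^x$ both equal
$\M_F^h$, where $h=\lceil x/P\rceil$. By (\ref{onF}), $\partial$ can preserve
$\M_F^h$ only if $h\equiv1\pmod p$. So (\ref{down}) gives the following
implication for $x\in B$:
\begin{equation}\label{star}
x\not\equiv-1\ (\mathrm{mod}\ p)\ \text{ and }\ 0<r_P(x)\le P-b
\quad\Longrightarrow\quad r_q(x)<P.
\end{equation}

If $P/2<b\le2P/3$ then $x=2b$ violates (\ref{star}). If $2P/3<b<3P/4$ then
$x=3b$ violates it. So $2b<P$ by (\ref{small}). Let $x\in B$ satisfy
$x\equiv2\pmod P$. By (\ref{star}) we have $x\equiv2\pmod q$. Now $x-b\in B$,
so $\tilde x=i_0(L/F)-(x-b)$ lies in $B$, and
\[\tilde x\equiv P+(b-s-2)\pmod q.\]
We have $\tilde x\equiv-2\pmod p$, and $0<b-s-2<P-b$ because $b-s\ge p$ and
$2b<P$. Thus $\tilde x$ violates (\ref{star}), a contradiction.
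\end{proof}

\section{Congruences between breaks}

In this section we compare the other breaks with $b_n$, allowing $K$ to have
either characteristic. A duality argument excludes residues smaller than $s$.
Larger breaks are handled by dividing $\sigma-1$ by $\tau-1$ with a small
remainder.

\begin{prop}\label{dual}
Let $p$ be odd and let $\OO_L$ be free and indecomposable. If $r_q(b_n)\le s$
then $r_q(b_j)\ge s$ for $1\le j\le n$.
\end{prop}

\begin{proof}
Choose $\rho$ with $v(\rho)=s$, so that $\OO_L=\A_0\rho$. A
$K[G]$-endomorphism $R$ of $L$ preserves $\OO_L$ if and only if
$R\rho\in\OO_L$. The adjoint $R^*$ of $R$ for the trace form is again a
$K[G]$-endomorphism. The inverse different is a $K^\times$-multiple of
$\M_L^{s+1}$, so
\begin{equation}\label{adj}
R\rho\in\OO_L\quad\Longrightarrow\quad R^*\M_L^{s+1}\subset\M_L^{s+1}.
\end{equation}

Let $\E$ be the group of endomorphisms $R$ with $R\rho\in\OO_L+M$. We claim
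that $\E^*=\E$. If $R\rho\in M$ then $\tau R=R$, so $\tau R^*=R^*$ and
$R^*\rho\in M$. Suppose $R\rho\in\OO_L$, and put
$\theta=t^{-\lfloor b_n/q\rfloor}(\tau-1)$. Then $\theta\rho\in\M_L^{s+1}$,
so $\theta R^*\rho=R^*\theta\rho\in\M_L^{s+1}$ by (\ref{adj}). It follows
from (\ref{divide}) that
\[R^*\rho\in M+\M_L^{s+1-r_q(b_n)}\subset M+\OO_L.\]
Thus $\E^*\subset\E$, and equality holds because $R^{**}=R$.

Put $c=r_q(b_j)$ and $\Theta=t^{-\lfloor b_j/q\rfloor}(\sigma-1)$, where
$b(\sigma)=b_j$. Choose $y\in L$ with $v(y)\in\{1,2\}$ and $p\nmid v(y)+c$.
By the previous paragraph there are $z\in M$ and an endomorphism $R$ with
$R\rho\in\OO_L$ and $R^*\rho=y+z$. By (\ref{adj}) we have
\[\Theta y+\Theta z=R^*\Theta\rho\in\M_L^{s+1}.\]
The valuation $v(\Theta y)=v(y)+c$ is prime to $p$, while $\Theta z\in M$.
Hence $v(y)+c\ge s+1$, and so $c\ge s-1$. Since $c\equiv s\pmod p$ we get
$c\ge s$.
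\end{proof}

\begin{lemma}\label{split}
Suppose $p\nmid b_n$. Let $\rho$ be a normal basis generator and let
$\sigma\in G$ have break $b<b_n$. Then $\sigma-1=(\tau-1)\gamma+\eta$ for
some $\gamma,\eta\in K[G]$ with
\[v(\gamma\rho)\ge v(\rho)+b-b_n,\qquad v(\eta\rho)\ge v(\rho)+pb.\]
For $z\in L_1^\times$ we have
\begin{equation}\label{key}
(\sigma-1)(zX_1)=\gamma z+\gamma(z\eps)+\eta(zX_1),
\end{equation}
and the left side has valuation $v(zX_1)+b$.
\end{lemma}

\begin{proof}
The restriction of $\sigma$ to $M$ has break $b$, so
\[v((\sigma-1)T\rho)\ge v(\rho)+(p-1)b_n+pb.\]
By (\ref{trace}) there is $y_2$ with $Ty_2=T(\sigma-1)\rho$ and
$v(y_2)\ge v(\rho)+pb$. Then $(\sigma-1)\rho-y_2=(\tau-1)y_1$, and by
(\ref{divide}) we may assume that $v(y_1)\ge v(\rho)+b-b_n$. Define $\gamma$
and $\eta$ by $\gamma\rho=y_1$ and $\eta\rho=y_2$. Equation (\ref{key}) holds
because $\tau$ is central and $(\tau-1)(zX_1)=z(1+\eps)$. The last assertion
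follows from (\ref{shift}).
\end{proof}

\begin{prop}\label{large}
Let $p$ be odd and suppose that $(p-1)b_n\le q(e-2)$. If some ideal $\M_L^h$
is free and indecomposable then every lower break $b\ge2P$ is congruent to
$b_n$ modulo $q$.
\end{prop}

\begin{proof}
We may assume that $b<b_n$. Apply Lemma~\ref{split} with $z=1$ and with a
generator $\rho$ of $\M_L^h$. If $v(\xi\rho)\ge v(\rho)+\kappa q$ with
$\kappa\in\Z$ then $\xi\in t^\kappa\A_h$, so $v(\xi y)>v(y)+(\kappa-1)q$ for
all $y\in L^\times$. Since $v(\eps)\ge2q$, this gives $v(\gamma\eps)>b-b_n$.
Since $b\ge2P$ and $p\ge3$ we have $(\lfloor pb/q\rfloor-1)q\ge b$, so also
$v(\eta X_1)>b-b_n$. By (\ref{key}) the element $\gamma(1)$ of $K$ has
valuation $b-b_n$.
\end{proof}

For balanced extensions the same method reaches smaller breaks.

\begin{prop}\label{middle}
Let $p$ be odd and let $L/K$ be a balanced extension which satisfies
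(\ref{H}), with $p\nmid s$ and $b_n\equiv s\pmod q$. Let $b>s$ be a lower
break with $pb+s\ge q$. Assume that $2s<q$ or $pb+s<pq$. Then
$b\equiv s\pmod q$.
\end{prop}

\begin{proof}
Suppose that $\delta=b-s$ is not divisible by $q$, and apply
Lemma~\ref{split}. Write $b_n=s+mq$ and $\theta=t^{-m}(\tau-1)$. Replace
$X_l$ by $t^{lm}X_l$ and $\gamma$ by $t^m\gamma$. Then $\theta X_l=X_{l-1}$,
$v(X_l)=-ls$, and $v(\gamma\rho)\ge s+\delta$. Equation (\ref{key}) remains
valid, and its left side has valuation $v(z)+\delta$. Put
$a=\lfloor\delta/q\rfloor$. Since $L/K$ is balanced, we have
\begin{equation}\label{bounds}
\gamma\OO_L\subset t^a\OO_L,\qquad
\eta\OO_L\subset t^{\lfloor b/P\rfloor}\OO_L,\qquad
\eta\M_L^s\subset t\OO_L.
\end{equation}
By (\ref{H}) we have $m+1\le e/(p-1)$, so $v(\eps)\ge(p-1)(q-s)$ by
(\ref{X}). If $2s<q$ this gives $v(\eps)>q$. If $pb+s<pq$ then
$(p+1)(q-s)>q+p\delta$, so $v(\eps)>(q+p\delta)/2$. In either case
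$v(\eps)>P$, and $v(\eps)>q$ if $\delta\ge P$.

\smallskip
\emph{Case 1: $\delta<P$.} Take $z\in L_1$ with $v(z)=q-P$. Then
$\gamma(z\eps)\in t\OO_L$. If $b\ge2P$ then $zX_1\in t^{-1}\OO_L$. If
$P\le b<2P$ then $zX_1\in\OO_L$, and if $b<P$ then $zX_1\in\M_L^s$. In each
case (\ref{bounds}) gives $\eta(zX_1)\in t\OO_L$. Hence
$v(\gamma z)=q-P+\delta$ by (\ref{key}). This is not a multiple of $P$,
although $\gamma z\in L_1$.

\smallskip
\emph{Case 2: $\delta\ge P$ and $b\ge2P$.} Take $z=1$. We have
$\gamma\eps\in t^{a+1}\OO_L$. Since $X_1\in t^{-1}\OO_L$ and
$\lfloor b/P\rfloor\ge\max\{2,pa\}\ge a+2$, we also have
$\eta X_1\in t^{a+1}\OO_L$. Hence the element $\gamma(1)$ of $K$ has
valuation $\delta$, which is impossible.

\smallskip
\emph{Case 3: $\delta\ge P$ and $b<2P$.} Here $s<P$, so $v(\eps)>(p-1)^2P$.
Let $z\in L_1$ satisfy $v(z)=\mu P$ with $1\le\mu\le p-1$. By (\ref{bounds})
the last two terms of (\ref{key}) lie in $t\OO_L$. Taking $\mu=1$ and noting
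that $P+\delta<3P\le q$, we get $v(\gamma z)=P+\delta$. Hence $\delta=P$.

It follows that for $\mu\le p-2$ the last two terms of (\ref{key}) have
valuation greater than $v(z)+P$. The same is true for $\mu=p-1$. Indeed, in
that case $z\eps\in t^2\OO_L$ and $zX_2\in\OO_L$, so that
$\eta(zX_1)=\theta\eta(zX_2)\in t\M_L^s$. Since $v((\sigma-1)z)\ge v(z)+pb$,
we conclude that
\[\gamma z\equiv z\cdot(\sigma-1)X_1\pmod{z\M_L^{P+1}}\]
for $1\le\mu\le p-1$. By $K$-linearity there is therefore a uniformizer
$\varpi$ of $L_1$ such that $\gamma z\equiv\varpi z\pmod{z\M_{L_1}^2}$ for
all $z\in L_1^\times$ with $p\nmid v_{L_1}(z)$.

Let $g$ generate $\Gal(L_1/K)$ and choose $z\in L_1$ with $v_{L_1}(z)=b_1$.
Then $(g-1)z$ has valuation $2b_1$ in $L_1$, which is also prime to $p$. The
operators $\gamma$ and $g$ commute on $L_1$, so
\[(g-1)(\varpi z)\equiv\varpi\,(g-1)z\pmod{\M_{L_1}^{2b_1+2}}.\]
But the difference of the two sides is $g(z)\,(g-1)\varpi$, which has
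valuation $2b_1+1$.

\smallskip
Each case gives a contradiction, so $q\mid\delta$.
\end{proof}

\section{Free rings of integers and Galois scaffolds}

In this section we prove the main theorem and show that its conclusion cannot
be improved. We then give examples which explain the hypotheses, and which
show that freeness does not imply the existence of a Galois scaffold.

\begin{theorem}\label{main}
Let $L/K$ be a totally ramified Galois extension of degree $q=p^n$ such that
$\OO_L$ is free over its associated order. Assume that one of the following
holds:
\begin{enumerate}[(a)]
\item $\ch(K)=p\ge5$.
\item $p$ is odd, the upper breaks of $L/K$ are integers, $\OO_L$ is
indecomposable, and (\ref{H}) holds.
\end{enumerate}
Then $s=r_q(-i_0)$ lies in $S(q)$, and $b_k\equiv s\pmod q$ for
$1\le k\le n$.
\end{theorem}

\begin{proof}
In both cases $\OO_L$ is indecomposable and (\ref{H}) holds. Hence
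$p\nmid s$, and each $L_k/K$ is balanced by Lemma~\ref{sub}. We have
$r_q(b_n)\le s$, by Proposition~\ref{top} in case (a) and by (\ref{upper}) in
case (b). So Proposition~\ref{dual} gives $r_q(b_k)\ge s$ for all $k$. In
particular $b_n\equiv s\pmod q$.

Suppose that some break is not congruent to $s$ modulo $q$. Let $j<n$ be the
largest index with $b_j\not\equiv s\pmod q$, and put $b=b_j$. Then
$r_q(b)>s$. For $j\le k\le n$ it follows from (\ref{trans}) that
\[-s\equiv i_0\equiv p^{n-k}i_0(L_k/K)+(p^{n-k}-1)s\pmod q,\]
and hence $s(L_k)\equiv s\pmod{p^k}$. If $b<p^j$ then $s(L_j)=s<b<p^j$. This
contradicts Proposition~\ref{top} for $L_j/K$ in case (a), and the
integrality of $u_j$ in case (b). Therefore $b\ge p^j$.

Let $k\le n$ be maximal with $p^k\le pb+s$. Then $k>j$, so
$b_k\equiv s\pmod q$. If $k<n$ then $pb+s<p^{k+1}$, so $s<b<p^k$ and
$s(L_k)=s$. This contradicts Proposition~\ref{middle} for $L_k/K$.

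Hence $k=n$, and Proposition~\ref{middle} for $L/K$ shows that $2s>q$. Put
$\xi=t^{-\lceil b_n/q\rceil}(\tau-1)$ and let $v(\rho)=s$. Then
$v(\xi\rho)=2s-q>0$, so $\xi\in\A_0$ by Lemma~\ref{gen}. Applying $\xi$ to a
uniformizer of $L$ gives $1+s-q\ge0$. This is incompatible with $s<r_q(b)$.

Thus $b_k\equiv s\pmod q$ for all $k$. Theorem~\ref{num} with $h=0$ now shows
that $s\in S(q)$.
\end{proof}

By the Hasse--Arf theorem, case (b) includes every abelian $L/K$ in odd
characteristic $p$. For odd $p$ it also includes every abelian $L/K$ in
characteristic 0 such that $\OO_L$ is indecomposable and $(p-1)\mid e$.

\begin{cor}\label{exact}
Suppose that $\ch(K)=p\ge5$ and that the residue field of $K$ has at least
$q=p^n$ elements. For positive integers $b_1\le\cdots\le b_n$ the following
are equivalent:
\begin{enumerate}[(a)]
\item There is a totally ramified Galois extension $L/K$ of degree $q$ with
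lower breaks $b_1,\ldots,b_n$ such that $\OO_L$ is free.
\item There is $s\in S(q)$ such that $b_k\equiv s\pmod q$ for all $k$.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem~\ref{main} with Proposition~\ref{model}.
\end{proof}

In characteristic $p$ every finite $p$-group is the Galois group of a totally
ramified extension with a free ring of integers \cite{ek}. So the next result
does not follow from the Hasse--Arf theorem.

\begin{cor}
Suppose that $\ch(K)=p\ge5$ and that $\OO_L$ is free. Then the upper breaks
of $L/K$ are integers, and $u_{k+1}\equiv u_k\pmod{p^{n-k}}$ for $1\le k<n$.
\end{cor}

\begin{proof}
We have $u_1=b_1$ and $u_{k+1}-u_k=(b_{k+1}-b_k)/p^k$.
\end{proof}

For arbitrary ideals we get a complete answer as soon as the first break is
not too small.

\begin{cor}
Suppose that $\ch(K)=p\ge3$ and that the residue field of $K$ has at least
$q=p^n$ elements. Let $h\in\Z$ and let $2p^{n-1}\le b_1\le\cdots\le b_n$ be
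integers prime to $p$. Then the following are equivalent:
\begin{enumerate}[(a)]
\item There is a totally ramified Galois extension $L/K$ of degree $q$ with
lower breaks $b_1,\ldots,b_n$ such that $\M_L^h$ is free.
\item The $b_k$ are congruent modulo $q$, and $h$ is admissible.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem~\ref{num} with Propositions~\ref{large} and~\ref{model}.
\end{proof}

\begin{remark}
Theorem~\ref{main} is false for $p=2$. Let $\ch(K)=2$ and let $L/K$ be the
cyclic extension of degree 4 defined by the Witt vector $(t^{-3},0)$. Its
lower breaks are 3 and 9. Let $\sigma$ generate $G$, put $\theta=\sigma-1$,
and let $\rho$ be a uniformizer of $L$. Then $\theta\rho$, $\theta^2\rho$,
$\theta^3\rho$ have valuations 4, 10, 16. Choose $a'\in K$ with
$v((\theta+a'\theta^3)\rho)>4$. Applying $\theta$ shows that this valuation
is 6 or 7. So there is $a\in t^{-1}\OO_K$ such that
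$\eta=\theta+a\theta^2+a'\theta^3$ satisfies $v(\eta\rho)\ge7$, and applying
$\theta$ again shows that equality holds. We have $\eta^2=\theta^2$,
$\eta^3=\theta^3$, and $\eta^4=0$. Therefore $1$, $t^{-1}\eta$,
$t^{-2}\eta^2$, $t^{-4}\eta^3$ span an order. They map $\rho$ to elements of
valuations 1, 3, 2, 0, so $\OO_L$ is free.
\end{remark}

\begin{remark}
Indecomposability cannot be dropped from case (b). The extension
$\Q_p(\zeta_{p^{n+1}})/\Q_p(\zeta_p)$ has a free ring of integers
\cite{lettl}, and its lower breaks are $b_k=p^k-1$. We do not know whether
the integrality of the upper breaks can be dropped in characteristic 3 or in
characteristic 0. In characteristic 3 the only step which is missing is the
last paragraph of the proof of Proposition~\ref{top}.
\end{remark}

The breaks of an extension with a Galois scaffold are congruent modulo $q$
\cite{kea}, so one might hope to explain Theorem~\ref{main} by constructing a
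scaffold. Bondarko \cite{bon3} showed that an extension with a free ideal
need not be semistable. We end by showing that the same holds for rings of
integers, in every degree $p^n$ with $p$ odd and $n\ge2$.

\begin{prop}\label{noscaf}
Suppose that $\ch(K)=p\ge3$, $n\ge2$, and $\FF_q\subset K$. Then there is a
totally ramified elementary abelian extension $L/K$ of degree $q$ such that
$\OO_L$ is free but $L/K$ has no Galois scaffold.
\end{prop}

\begin{proof}
Put $b=P-1$, which lies in $S(q)$. Let $L'=K(x')$ with $x'^q-x'=t^{-b}$. This
is the extension of Proposition~\ref{model} with $V=\FF_q$, so $\OO_{L'}$ is
free. Put $z=x'^p-x'$ and $M=K(z)$. Then $[M:K]=P$ and $v_M(z)=-b$. Since
$i_0(M/K)>1$, the expansion of $t$ in a uniformizer of $M$ has no term of
degree $P+1$. So there is $w\in M$ with $w^p/t\equiv1\pmod{\M_M^2}$. Then
$wx'$ is a uniformizer of $L'$.

Let $L=M(x)$ with $x^p-x=z+t^{-1}$. The element $\pi=wx-1$ satisfies
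\[\pi^p-w^{p-1}\pi=w^pz+(w^p/t-1)+w^{p-1},\]
which is an Eisenstein equation over $M$. Hence $L/K$ is totally ramified of
degree $q$. It is Galois with group $\FF_q$, acting by $x\mapsto x+\alpha$.
The $M$-linear map $L'\to L$ which sends $x'^j$ to $x^j$ for $0\le j<p$ is
equivariant, and it carries $\OO_{L'}=\OO_M[wx']$ onto $\OO_L=\OO_M[wx]$.
Therefore $\OO_L$ is free.

Let $J$ be the augmentation ideal of $K[G]$ and let $W\subset L$ be the
subspace killed by $J^2$. Since $L\cong K[G]$ is self-dual, $W$ has the same
dimension as $K[G]/J^2$, namely $n+1$. It contains
$1,x,z,z^p,\ldots,z^{p^{n-2}}$, whose valuations are
$0,-P,-pb,-p^2b,\ldots,-p^{n-1}b$. These are distinct modulo $q$, because
$-p^{n-1}b\equiv P\pmod q$ and $p$ is odd. So every nonzero element of $W$
has valuation divisible by $p$.

Suppose that $L/K$ has a Galois scaffold $(\{\Psi_i\},\{\lambda_j\})$, in the
notation of \cite[\S2]{kea}. Then $\Psi_i\in J$, so the monomial
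$\Psi^{(q-2)}$ lies in $J^{n(p-1)-1}$. Since $J^{n(p-1)+1}=0$, we get
$\Psi^{(q-2)}(\lambda_{-i_0})\in W$. But by \cite[(2.1)]{kea} this element
has valuation $-i_0+\bb(q-2)=-b_n$, which is prime to $p$.
\end{proof}

\end{document}
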